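\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,bm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
\allowdisplaybreaks

\title{Restricted overpartitions and concave compositions: a classification of mixed modularity}
\author{Claude}
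\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11P82, 33B30, 33D15.}
\keywords{Concave compositions, dilogarithm, Eulerian series, false theta functions, Hecke-type series, mock Maass theta functions, mock theta functions, overpartitions.}

\begin{document}

\begin{abstract}
Banerjee, Bringmann, and Dixit asked which restrictions on overpartitions give generating functions with a mixed modular structure. We answer this for smallest part and largest part generating functions with symmetric congruence restrictions, for every modulus and any number of colors. If there are at most two kinds of overlined parts and at most two kinds of non-overlined parts, then the generating function is a combination of modular forms and Hecke-type series. Otherwise it is transcendental over a field containing all modular forms and all mock, false, and mock Maass theta functions. The obstruction is a hyperbolic volume, and it applies to every Eulerian series of overpartition type.
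\end{abstract}

\maketitle

\section{Introduction and Statements of results}

Let $p(n)$ be the number of {\it partitions} of $n$, that is, of ways to write $n$ as an unordered sum of positive integers. We write $q^\alpha:=e^{2\pi i\alpha\tau}$ for $\tau\in\HH$ and $\alpha\in\Q$, and use the notation $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a_1,\dots,a_r)_n:=(a_1)_n\cdots(a_r)_n$. Euler's product
\[
\sum_{n\ge0}p(n)q^n=\frac1{(q)_\infty}
\]
is a weakly holomorphic modular form up to a power of $q$. The same holds for the generating function $\frac{(-q)_\infty}{(q)_\infty}$ of {\it overpartitions} \cite{CL}, where overlined parts are distinct and non-overlined parts may repeat.

Other modular objects appear once the smallest or the largest part is singled out. Unimodal sequences lead to a false theta function, and concave compositions lead to a mixed mock modular form \cite{ARZ}. Banerjee, Bringmann, and Dixit \cite{BBD} found restricted overpartitions whose generating function
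\[
\overline P_{\rm od}(q)=q(1+q)\sum_{n\ge0}\frac{\left(-q^{2n+3};q^2\right)_\infty q^{2n}}{\left(q^{2n+2},q^{2n+3};q^2\right)_\infty}
\]
combines a modular form, a false theta function, and a mock Maass theta function. Further examples are given in \cite{BB,PK}. In \cite[Section 6]{BBD} they asked for a systematic description of the restrictions for which such decompositions exist.

We consider the following family. Let $M\in\N$, $\bm r\in\N^k$, and $\bm s\in\N^\ell$, where $k,\ell\in\N_0$. We count overpartitions with these restrictions:
\begin{enumerate}
\item The distinguished (smallest) part is $Mn+c$, where $c$ is fixed and $n\in\N_0$.
\item There are $k$ kinds of non-overlined parts. Those of kind $m$ lie in $Mn+r_m+M\N_0$.
\item There are $\ell$ kinds of overlined parts. Those of kind $m$ lie in $Mn+s_m+M\N_0$.
\end{enumerate}
A kind may be a residue class, a color, or one side of a composition. Up to the factor $q^c$, the generating function is
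\[
\cS(q):=\sum_{n\ge0}\frac{\left(-q^{Mn+s_1},\dots,-q^{Mn+s_\ell};q^M\right)_\infty}{\left(q^{Mn+r_1},\dots,q^{Mn+r_k};q^M\right)_\infty}q^{Mn}.
\]
Distinguishing the largest part instead gives
\[
\cU(q):=\sum_{n\ge0}\frac{\left(-q^{s_1},\dots,-q^{s_\ell};q^M\right)_n}{\left(q^{r_1},\dots,q^{r_k};q^M\right)_n}q^{Mn}.
\]
For $M=1$, $\bm r=(1,1)$, and $\ell=0$, these count concave compositions and unimodal sequences. The functions $\overline P_{\rm od}$, $\overline P_{\rm ev}$, and $\overline V_{\rm od}$ of \cite{BBD} are polynomial multiples of $\cS$, with $M=2$ and $(\bm r;\bm s)=(2,3;3)$, $(2;2,3)$, and $(1,1;1)$, respectively.

We call the restrictions {\it symmetric} if each of the multisets $\bm r$ and $\bm s$ is invariant under negation modulo $M$. This makes the infinite products in $\cS$ modular up to elementary factors. It is automatic if $M\le2$.

Next we say what we mean by a mixed modular structure. A sequence $t(n)\in\Q(q^{\frac1N})$, with $N$ fixed, is {\it elementary of index $\kappa\in\Q$} if for all large $n$ it equals a constant times $(\pm1)^nq^{\kappa n^2+\kappa'n}$ times a fixed product of integral powers of binomials $1\pm q^{\alpha+\beta n}$. Here $\kappa',\alpha\in\Q$ and $\beta\in\Q^+$. A {\it Hecke-type series} is a sum
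\[
\sum_{0\le j\le n}t_1(n)t_2(j),
\]
where $t_1$ and $t_2$ are elementary and their indices satisfy $\kappa_1>0$ and $\kappa_1+\kappa_2>0$. This includes single sums, since $t_2$ may vanish for $j\ge1$. Let $\cH$ consist of the finite sums of products
\[
\left(\text{rational function in }q^{\frac1N}\right)\cdot(\text{weakly holomorphic modular form})\cdot(\text{Hecke-type series}).
\]
It contains the false theta functions, the Appell--Lerch sums which represent Ramanujan's mock theta functions, and the mock Maass theta functions $\sigma$ and $W_1$ (see \cite{ADH,BBD}).

For the negative result we allow much more. A holomorphic function $f$ on $\HH$ has {\it moderate growth} if $f(\tau)\ll(|\tau|+\im(\tau)^{-1})^N$ for some $N$. Let $\cK$ be the field of quotients of such functions. It contains $\cH$, the meromorphic modular forms on all subgroups of finite index, and every $q$-series with polynomially bounded coefficients. In particular, it contains all polynomials in modular forms and mock, false, and mock Maass theta functions. Both $\cH$ and $\cK$ are preserved by $q\mapsto q^\alpha$ for $\alpha\in\Q^+$.

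\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item If $k\ge3$ or $\ell\ge3$, then $\cS$ and $\cU$ are transcendental over $\cK$.
\item If $k\le2$, $\ell\le2$, and the restrictions are symmetric, then $\cS$ and $\cU$ lie in $\cH$.
\end{enumerate}
\end{theorem}

The next corollary explains the special role of parity.

\begin{corollary}\label{cor:parity}
Fix a residue class modulo $M$. The generating function of partitions whose smallest part lies in this class belongs to $\cH$ if $M\le2$, and is transcendental over $\cK$ if $M\ge3$. The same holds for partitions into distinct parts.
\end{corollary}

Theorem \ref{thm:main} (1) comes from a criterion for general Eulerian series. Consider
\begin{equation}\label{E}
E(q):=\sum_{n\ge0}\varepsilon^nq^{\frac{Cn^2}2+\gamma n}\prod_m\left(q^{\alpha_m}\right)_n^{a_m}\left(-q^{\alpha_m}\right)_n^{b_m}.
\end{equation}
Here the product is finite, $\varepsilon\in\{\pm1\}$, $C\in\N_0$, $\alpha_m\in\Q^+$, $a_m,b_m\in\Z$, and $\gamma\in\Q$, with $\gamma>0$ if $C=0$. Set
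\[
A:=\sum_ma_m,\qquad B:=\sum_mb_m,\qquad R(x):=\varepsilon x^C(1-x)^A(1+x)^B.
\]
We say that $E$ is of {\it overpartition type} if $AB\le0$ and $(A,B)\ne(0,0)$. After rescaling $q$, examples are the Rogers--Ramanujan functions, the mock theta functions $f$, $\phi$, $\nu$, and $\mu$, and the functions $\sigma$ and $W_1$.

We let $q$ tend to $1$ tangentially, namely
\begin{equation}\label{regime}
\tau=-\frac1w,\qquad w=X+iY,\qquad X,Y\to+\infty,\qquad Y=o(X),\qquad X=o\left(Y^2\right).
\end{equation}
Let $D$ denote the Bloch--Wigner dilogarithm.

\begin{theorem}\label{thm:growth}
Let $E$ be of overpartition type, and assume that $R(x)=1$ has a non-real solution. Then
\[
V:=\max_{R(x)=1}\left(AD(x)+BD(-x)\right)
\]
is positive, and in the limit \eqref{regime} we have
\[
\log|E(q)|=\frac{VX}{2\pi}+O(Y).
\]
Moreover, $E$ is transcendental over $\cK$.
\end{theorem}

For example, $\sum_{n\ge0}\frac{q^{n^2}}{(-q)_n^m}$ is a mock theta function for $m\in\{1,2\}$, and it is transcendental over $\cK$ for every $m\ge3$. For partitions whose smallest part is divisible by three, we obtain $V=3D(e^{\frac{2\pi i}3})=2.0298\ldots$, the volume of the complement of the figure-eight knot. The criterion also leaves only finitely many shapes for the series which can occur in mixed modular identities.

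\begin{corollary}\label{cor:finite}
If $E$ is of overpartition type and algebraic over $\cK$, then $R$ has degree at most $6$.
\end{corollary}

The equation $R(x)=1$ is the Nahm equation of $E$. Its relation to modularity is usually studied through radial asymptotics, as by Zagier \cite{Z}, Vlasenko and Zwegers \cite{VZ}, Calegari, Garoufalidis, and Zagier \cite{CGZ}, and Jennings-Shaffer and Uncu \cite{JU}. These arguments test for modularity or quasimodularity, which already fails for many series in $\cH$. Garoufalidis and Zagier \cite{GZ} observed that a volume governs the non-radial growth of $q$-series attached to knots. Related asymptotics for series from the lost notebook were obtained in \cite{FMRS,KKSW}. Our proof uses this idea, together with Faddeev's quantum dilogarithm \cite{F} and a form of Poisson summation, as in work on the volume conjecture \cite{O}. The new ingredient is a convexity argument. It finds the relevant saddle points for all parameters at once and shows that their contributions do not cancel. Theorem \ref{thm:main} (2) rests on a Bailey pair of Andrews and Hickerson \cite{AH}.

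\begin{remark*}
Theorem \ref{thm:main} does not settle non-symmetric restrictions with $k,\ell\le2$. The decompositions in its second part are explicit, but the Hecke-type series in them may have denominators. We do not claim that each reduces to classical mock, false, or mock Maass theta functions.
\end{remark*}

Section \ref{sec:prelim} collects the $q$-series identities and the analytic facts that we need. Theorem \ref{thm:growth} and Corollary \ref{cor:finite} are proved in Section \ref{sec:growth}, and Theorem \ref{thm:main} and Corollary \ref{cor:parity} in Section \ref{sec:main}. Section \ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{$q$-series identities}

Inserting the Bailey pair of Andrews and Hickerson \cite[Theorem 2.3]{AH} into the limiting form of Bailey's lemma gives the following.

\begin{lemma}\label{lem:AH}
If $|\lambda q|<|x_1x_2|$ and no denominator vanishes, then
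\[
\sum_{n\ge0}\frac{(x_1,x_2)_n}{(c,d)_n}\left(\frac{\lambda q}{x_1x_2}\right)^n=\frac{\left(\frac{\lambda q}{x_1},\frac{\lambda q}{x_2}\right)_\infty}{\left(\lambda,\frac{\lambda q}{x_1x_2}\right)_\infty}\sum_{0\le j\le n}t_1(n)t_2(j),
\]
where $t_2(0):=1$ and, for $n\ge0$ and $j\ge1$,
\begin{align*}
t_1(n)&:=\frac{\left(1-\lambda q^{2n}\right)\left(x_1,x_2,\frac{\lambda q}c,\frac{\lambda q}d\right)_n}{\left(\frac{\lambda q}{x_1},\frac{\lambda q}{x_2},c,d\right)_n}\left(\frac{\lambda cd}{x_1x_2q}\right)^nq^{n^2},\\
t_2(j)&:=\frac{\left(1-\lambda q^{2j-1}\right)(\lambda)_{j-1}\left(\frac cq,\frac dq\right)_j}{\left(q,\frac{\lambda q}c,\frac{\lambda q}d\right)_j}\left(-\frac{q^2}{cd}\right)^jq^{-\frac{j(j-1)}2}.
\end{align*}
The limits $c\to0$, $d\to0$, and $x_2\to\infty$ may be taken termwise.
\end{lemma}

The next identity combines \cite[Lemma 2.7]{BBD}, with $q\mapsto q^2$, $a=-q^{-1}$, and $b=-1$, and the last step of the proof of \cite[Theorem 1.1]{BBD}.

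\begin{lemma}\label{lem:false}
We have
\[
q\sum_{n\ge0}\frac{(-1)^nq^{2n}}{\left(-q;q^2\right)_{n+1}}=\sum_{n\ge1}\frac{q^{2n^2-n}}{(-q)_{2n}}=\sum_{n\ge1}\left(1-q^n\right)q^{\frac{n(3n-1)}2}.
\]
\end{lemma}

\subsection{The dilogarithm}

We use principal branches and refer to \cite[Chapter I]{Z}. For $y\notin[0,\infty)$, we have
\begin{equation}\label{inversion}
\Li(y)+\Li\left(y^{-1}\right)=-\frac{\pi^2}6-\frac12\log^2(-y).
\end{equation}
The {\it Bloch--Wigner dilogarithm} $D(y):=\im\Li(y)+\arg(1-y)\log|y|$ is positive on $\HH$ and satisfies $D(\overline y)=-D(y)$.

\subsection{A criterion for transcendence}

\begin{lemma}\label{lem:trans}
Let $f$ be holomorphic on $\HH$, and assume that $\log|f(\tau)|\sim cX$ in the limit \eqref{regime}, with $c>0$. Then $f$ is transcendental over $\cK$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{m=0}^df_mf^m=0$, where the $f_m$ have moderate growth and $f_d\ne0$. Wherever $|f|\ge1$, we have $|f_d|\le|f|^{-1}\sum_{m<d}|f_m|$. So eventually $\log|f_d(\tau)|\le-\frac{cX}2$ in the limit \eqref{regime}.

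For $\im(z)\ge0$, set $w(z):=z+i+e^{\frac{\pi i}6}(z+i)^{\frac23}$. Then $\im w(z)\ge1$ and $w(z)\ll|z+i|$. Hence
\[
g(z):=(z+i)^{-N}f_d\left(-\frac1{w(z)}\right)
\]
is bounded and holomorphic on the closed upper half-plane if $N$ is large. Since $g\ne0$, we have $\int_\R\frac{\log|g(x)|}{1+x^2}dx>-\infty$ (see \cite[Chapter III]{K}). But as $x\to+\infty$, the point $w(x)$ has $X\sim x$ and $Y\sim\frac12x^{\frac23}$, so it satisfies \eqref{regime}. Thus $\log|g(x)|\le-\frac{cx}3$ for large $x$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:growth} and Corollary \ref{cor:finite}}\label{sec:growth}

We first normalize the signs. If $A\ge0\ge B$, then set $(\nu,k,\ell):=(0,A,-B)$, and otherwise set $(\nu,k,\ell):=(1,B,-A)$. Then $k$ and $\ell$ are non-negative and not both zero. With $y=(-1)^\nu x$, we have
\begin{equation}\label{Ry}
R(x)=(-1)^{\nu C}\varepsilon\frac{y^C(1-y)^k}{(1+y)^\ell},\qquad AD(x)+BD(-x)=kD(y)-\ell D(-y).
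\end{equation}
Define $\Pi(y):=\prod_m(q^{\alpha_m}x)_\infty^{-a_m}(-q^{\alpha_m}x)_\infty^{-b_m}$, so that
\begin{equation}\label{EPi}
\Pi\left((-1)^\nu\right)E(q)=\sum_{n\ge0}\varepsilon^nq^{\frac{Cn^2}2+\gamma n}\,\Pi\left((-1)^\nu q^n\right).
\end{equation}
Let $t:=\frac{2\pi i}w$. Then $q=e^{-t}$ and
\[
\re\left(\frac Wt\right)=\frac{X\im(W)+Y\re(W)}{2\pi}\qquad(W\in\mathbb C).
\]
All asymptotic statements in this section refer to \eqref{regime}. On the strip $\Sigma:=\{u=\rho+i\theta:0<\theta<\pi\}$, we set
\[
L(u):=k\Li\left(e^u\right)-\ell\Li\left(-e^u\right).
\]

We begin with the size of $\Pi$.

\begin{lemma}\label{lem:size}
Uniformly for $|y|\le1$, we have
\[
\log|\Pi(y)|=\re\left(\frac{k\Li(y)-\ell\Li(-y)}t\right)+o(Y).
\]
\end{lemma}

\begin{proof}
For $\alpha>0$, we have
\[
-\log\left(q^\alpha y\right)_\infty-\frac{\Li(y)}t=\sum_{n\ge1}\frac{y^n}n\left(\frac{e^{-\alpha nt}}{1-e^{-nt}}-\frac1{nt}\right).
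\]
The bracket is $O(1)$ if $n\le\frac{|w|}2$, since then $|nt|\le\pi$. For every $n$, it is $O(\frac1{n\re(t)})=O(\frac{X^2}{nY})$. So the sum is $O(\log X+\frac XY)=o(Y)$. We apply this to each factor of $\Pi$.
\end{proof}

Next we interpolate $\Pi$ across the unit circle.

\begin{lemma}\label{lem:Phi}
There is a nowhere vanishing holomorphic function $G$ on $\Sigma$, independent of $w$, with the following property. On each compact subset of $\Sigma$ and for large $X$, there is a holomorphic function $\Phi$ such that
\[
\frac{\Phi(u)}{\Phi(u-t)}=\frac{\Pi(e^u)}{\Pi(qe^u)},\qquad\Phi(u)=G(u)e^{\frac{L(u)}t}\left(1+O\left(X^{-1}\right)\right).
\]
\end{lemma}

\begin{proof}
For $f(u):=\Li(\pm e^u)$, let
\[
f^*(u):=\frac w4\int_\R\frac{f(u+v)}{\cosh^2\left(\frac{wv}2\right)}dv.
\]
The kernel is even, has integral $1$, and is $O(Xe^{-X|v|})$. Since $f''$ is bounded on closed substrips of $\Sigma$, we obtain $f^*=f+O(X^{-2})$ on these. Shifting $v$ by $\pm\frac t2$ gives
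\[
f^*\left(u+\frac t2\right)-f^*\left(u-\frac t2\right)=2\pi i\operatorname*{Res}_{v=0}\frac{wf(u+v)}{4\sinh^2\left(\frac{wv}2\right)}=tf'(u)=-t\log\left(1\mp e^u\right).
\]
Thus $\varphi(u):=\exp(t^{-1}f^*(u+(\frac12-\alpha)t))$ satisfies $\varphi(u-t)=(1\mp q^\alpha e^u)\varphi(u)$, as does $(\pm q^\alpha e^u)_\infty^{-1}$. Moreover,
\[
\varphi(u)=\exp\left(\frac{f(u)}t+\left(\frac12-\alpha\right)f'(u)+O\left(X^{-1}\right)\right).
\]
We obtain $\Phi$ by replacing each factor of $\Pi$ by the corresponding $\varphi$.
\end{proof}

We now locate the saddle points. The function $I(\rho,\theta):=\im L(\rho+i\theta)$ extends continuously to $0\le\theta\le\pi$. It vanishes if $\rho\le0$ and $\theta\in\{0,\pi\}$, and it tends to $0$ uniformly as $\rho\to-\infty$. By \eqref{inversion},
\begin{equation}\label{reflect}
I(\rho,\theta)=I(-\rho,\theta)+\rho\left(k(\pi-\theta)+\ell\theta\right).
\end{equation}
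The assumption that $E$ is of overpartition type enters through
\begin{equation}\label{concave}
-\frac{\partial^2I}{\partial\theta^2}=\im L''(u)=\left(\frac k{|1-e^u|^2}+\frac\ell{|1+e^u|^2}\right)\im\left(e^u\right)>0\qquad(u\in\Sigma).
\end{equation}
In particular, $I\ge0$ for $\rho\le0$. For $\mu\in\R$, define
\begin{gather*}
W_\mu(u):=L(u)-\frac{Cu^2}2-2\pi i\mu u,\qquad H_\mu:=\im W_\mu=I-(C\theta+2\pi\mu)\rho,\\
h_\mu(\rho):=\max_{0\le\theta\le\pi}H_\mu(\rho,\theta),\qquad V(\mu):=\inf_{\rho\in\R}h_\mu(\rho).
\end{gather*}
As an infimum of affine functions of $\mu$, the function $V(\mu)$ is concave.

\begin{lemma}\label{lem:saddle}
We have $V(\mu)>0$ if and only if $W_\mu$ has a critical point $u_\mu\in\Sigma$. Such a point is unique, is non-degenerate, and depends smoothly on $\mu$. It is the unique maximum of $H_\mu$ on the vertical segment through it, and
\[
V(\mu)=H_\mu(u_\mu)=kD\left(e^{u_\mu}\right)-\ell D\left(-e^{u_\mu}\right).
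\]
\end{lemma}

\begin{proof}
By \eqref{concave}, we have $\im W_\mu''>0$ on the convex set $\Sigma$. So $W_\mu'$ is injective and $W_\mu''\ne0$. This gives uniqueness, non-degeneracy, and smooth dependence.

Again by \eqref{concave}, the maximum defining $h_\mu(\rho)$ is attained at a unique $\theta(\rho)$. If $0<\theta(\rho)<\pi$, then $h_\mu$ is smooth near $\rho$. Since $H=H_\mu$ is harmonic, we then have
\[
h_\mu'=H_\rho,\qquad h_\mu''=H_{\rho\rho}-\frac{H_{\rho\theta}^2}{H_{\theta\theta}}>0.
\]
Now assume that $\theta(\rho)\in\{0,\pi\}$. Then $\rho\ne0$, because $H(0,0)=H(0,\pi)=0$. By \eqref{reflect}, $H$ is a constant multiple of $\rho$ on each of the four boundary half-lines. So $h_\mu$ has a local supporting line at $\rho$. Since the maximizer is unique, $h_\mu$ is differentiable at $\rho$, with $h_\mu'(\rho)=\frac{h_\mu(\rho)}\rho$. Thus the continuous function $h_\mu$ has a local supporting line everywhere, and hence it is convex.

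Assume that $u_\mu=\rho+i\theta$ is a critical point. Then $\theta=\theta(\rho)$ and $h_\mu'(\rho)=0$, so $V(\mu)=H_\mu(u_\mu)$. With $y=e^{u_\mu}$, the imaginary part of $W_\mu'(u_\mu)=0$ reads
\[
C\theta+2\pi\mu=\ell\arg(1+y)-k\arg(1-y).
\]
Therefore $H_\mu(u_\mu)=kD(y)-\ell D(-y)$, which is positive since $y\in\HH$.

Conversely, assume that $V(\mu)>0$. By \eqref{reflect}, we have $h_\mu(\rho)=c_\pm|\rho|+o(1)$ as $\rho\to\pm\infty$, and both constants must be positive. So $h_\mu$ attains its minimum at some $\rho$. If $\theta(\rho)\in\{0,\pi\}$, then $h_\mu'(\rho)=\frac{V(\mu)}\rho\ne0$, which is impossible. Hence $\rho+i\theta(\rho)$ is a critical point in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $\Lambda:=\{\mu\in\frac12\Z:e^{2\pi i\mu}=(-1)^{\nu C}\varepsilon\}$. By \eqref{Ry}, the solutions of $R(x)=1$ with $y\in\HH$ are exactly the points $y=e^{u_\mu}$ with $\mu\in\Lambda$. The other solutions satisfy $kD(y)-\ell D(-y)\le0$. Non-real solutions come in conjugate pairs, so Lemma \ref{lem:saddle} gives $V=\max_{\mu\in\Lambda}V(\mu)>0$. We call $\mu\in\Lambda$ {\it dominant} if $V(\mu)=V$.

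Set $\kappa_\mu:=2\pi\mu+\pi C$. Let $\mu_0$ be the largest element of $\Lambda$ with $\kappa_{\mu_0}\le0$, and let $\mu_1$ be the smallest with $2\mu_1\ge\max(k,\ell)$. Using \eqref{reflect}, we have
\begin{equation}\label{sides}
H_\mu(\rho,\theta)\le I(\rho,\theta)-\kappa_\mu\rho\quad(\rho\le0),\qquad H_\mu(\rho,\theta)\le I(-\rho,\theta)\quad(\rho\ge0,\ \mu\ge\mu_1).
\end{equation}
So every dominant $\mu$ lies in $\Lambda_0:=\Lambda\cap(\mu_0,\mu_1)$.

\medskip
\noindent{\it Step 1: Choice of constants.}
For dominant $\mu$, let $\sigma_\mu:=\re(u_\mu)$. For the other $\mu\in\Lambda_0$, choose $\sigma_\mu$ with $h_\mu(\sigma_\mu)<V$. If $\theta\in\{0,\pi\}$ and $\rho$ lies between $0$ and $\sigma_\mu$, then $H_\mu(\rho,\theta)<V$, because this holds at both ends and $H_\mu$ is linear there. We may therefore fix $V'\in(0,V)$, a small $\delta>0$, and a large $T\ge1$ with the following properties:
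\begin{enumerate}[label=(\alph*)]
\item We have $I\le V'$ if $\rho\le-T$, and also if $\rho\le0$ and $\min(\theta,\pi-\theta)\le2\delta$.
\item For $\mu\in\Lambda_0$, we have $H_\mu\le V'$ if $\rho$ lies between $0$ and $\sigma_\mu$ and $\min(\theta,\pi-\theta)\le2\delta$.
\item For non-dominant $\mu\in\Lambda_0$, we have $h_\mu(\sigma_\mu)\le V'$.
\end{enumerate}
We call a quantity {\it negligible} if its modulus is at most $\exp(\frac{V'X}{2\pi}+O(Y))$.

\medskip
\noindent{\it Step 2: Splitting the sum.}
The points $y=(-1)^\nu q^n$ spiral towards $0$. Those in $\HH$ are the points $e^u$ with $u=\pi ij-nt\in\Sigma$, where $j\in\N$ and $j\equiv\nu\pmod2$. For fixed $j$, these $u$ lie on the line
\begin{equation}\label{line}
\rho=\rho_j+\frac{\theta Y}X,\qquad\rho_j:=-\frac{\pi jY}X.
\end{equation}
The sum $\sum_n|q^{\frac{Cn^2}2+\gamma n}|$ is bounded by a power of $X$. Hence, by Lemma \ref{lem:size} and (a), the following terms of \eqref{EPi} have a negligible sum: those with $\im(y)\le0$, those with $\min(\theta,\pi-\theta)\le2\delta$, and those with $\rho_j<-T-1$. There remain $O(X)$ values of $j$, and from now on $u$ stays in a fixed compact subset of $\Sigma$.

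For $\mu\in\Lambda$, define
\[
F_\mu(u):=\Phi(u)e^{\gamma u-\frac{Cu^2}{2t}-\mu wu},\qquad F_{j,\mu}(u):=e^{\pi iw\left(j\mu+\frac{Cj^2}4\right)}F_\mu(u).
\]
At $u=\pi ij-nt$, we have
\[
F_{j,\mu}(u)=\Phi(u)e^{\gamma u}q^{\frac{Cn^2}2}e^{2\pi i\left(\mu+\frac{Cj}2\right)n}=e^{\pi ij\gamma}\Phi(u)\varepsilon^nq^{\frac{Cn^2}2+\gamma n}.
\]
So the $n$-th term of \eqref{EPi} equals $c_jF_{j,\mu}(u)$, where $c_j:=e^{-\pi ij\gamma}\frac{\Pi(e^u)}{\Phi(u)}$. By Lemma \ref{lem:Phi}, $c_j$ is independent of $n$. By Lemmas \ref{lem:size} and \ref{lem:Phi}, uniformly in $j$,
\begin{equation}\label{cj}
\log|c_j|=o(Y).
\end{equation}
Lemma \ref{lem:Phi} and $j^2\ge2j-1$ also give
\begin{equation}\label{Fbound}
\log|F_{j,\mu}(u)|\le\frac X{2\pi}\left(H_\mu(\rho,\theta)+\kappa_\mu\rho_j\right)+O(Y).
\end{equation}
For $\rho\le0$, it then follows from \eqref{sides} that
\begin{equation}\label{Fbound2}
\log|F_{j,\mu}(u)|\le\frac X{2\pi}\left(I(\rho,\theta)-\kappa_\mu(\rho-\rho_j)\right)+O(Y).
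\end{equation}

\medskip
\noindent{\it Step 3: From sums to integrals.}
Fix $j$ and let $Z(u):=e^{w(\pi ij-u)}$, so that $F_{j,\mu+1}=ZF_{j,\mu}$. We have $|Z|=1$ on the line \eqref{line}, $|Z|>1$ to its left, and $|Z|<1$ to its right. Moreover, $Z=1$ exactly at the points $\pi ij-nt$ with $n\in\Z$.

Let $\mathcal R$ be the rectangle with vertical sides $\rho=-T-2$ and $\rho=T$, whose horizontal sides have heights $\delta+O(X^{-1})$ and $\pi-\delta+O(X^{-1})$ and pass through points where $Z=-1$. On its horizontal sides, $Z=-e^{-wv}$ with $v\in\R$. So $|1-Z|\gg\max(1,|Z|)$ on $\partial\mathcal R$. By the residue theorem, the terms with $u\in\mathcal R$ sum to
\[
\frac{c_jw}{2\pi i}\int_{\partial\mathcal R}\frac{F_{j,\mu_0+1}(u)}{1-Z(u)}du.
\]
To the left of the line, the integrand is $O(|F_{j,\mu_0}|)$. This is negligible by \eqref{Fbound2} and (a), since $\kappa_{\mu_0}\le0$. To the right of the line, we write
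\[
\frac{F_{j,\mu_0+1}}{1-Z}=\sum_{\mu\in\Lambda_0}F_{j,\mu}+\frac{F_{j,\mu_1}}{1-Z}.
\]
The last term is negligible by (a), using \eqref{Fbound2} for $\rho\le0$, and \eqref{Fbound} and \eqref{sides} for $\rho\ge0$.

In the integral of $F_{j,\mu}$ with $\mu\in\Lambda_0$, we move the vertical side to $\rho=\sigma_\mu$. On the new horizontal sides, either $\rho_j\le\rho\le0$, or $\rho$ lies between $0$ and $\sigma_\mu$. Since $\kappa_\mu>0$, these sides are negligible, by \eqref{Fbound2} and (a) in the first case and by \eqref{Fbound} and (b) in the second. By (b), we may let the vertical side run exactly from height $\delta$ to height $\pi-\delta$. By (c), it is negligible unless $\mu$ is dominant. Summing over $j$, we find that, up to a negligible error, \eqref{EPi} equals
\begin{equation}\label{mainterm}
\frac w{2\pi i}\sum_{\mu\ \text{dominant}}J_\mu\sum_jc_je^{\pi iw\left(j\mu+\frac{Cj^2}4\right)},\qquad J_\mu:=\int_{\sigma_\mu+i\delta}^{\sigma_\mu+i(\pi-\delta)}F_\mu(u)du.
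\end{equation}

\medskip
\noindent{\it Step 4: Absence of cancellation.}
Let $\mu$ be dominant. By (b), $u_\mu$ is an interior point of the path of $J_\mu$. By \eqref{concave} and $Y=o(X)$, there is $c>0$ such that
\[
\re\left(\frac{W_\mu(u)-W_\mu(u_\mu)}t\right)\le-cX|u-u_\mu|^2
\]
on this path. Since $F_\mu(u)=G(u)e^{\gamma u+\frac{W_\mu(u)}t}(1+O(X^{-1}))$ and $G(u_\mu)\ne0$, Laplace's method gives
\[
\log|J_\mu|=\re\left(\frac{W_\mu(u_\mu)}t\right)+O(\log X).
\]

If $j$ increases by $2$, then $j\mu+\frac{Cj^2}4$ increases by $2\mu+C(j+1)\ge2\mu+C\ge1$. By \eqref{cj}, the inner sum in \eqref{mainterm} is therefore asymptotic to its first term, which has $j=j_0:=2-\nu$. Hence the term of \eqref{mainterm} belonging to $\mu$ has modulus
\[
\exp\left(\frac{VX+\Xi(\mu)Y}{2\pi}+o(Y)\right),\qquad\Xi(\mu):=\re W_\mu(u_\mu)-2\pi^2\left(j_0\mu+\frac{Cj_0^2}4\right).
\]
By concavity, $V(\mu)$ is positive on the real interval between any two dominant values. So, by Lemma \ref{lem:saddle}, $u_\mu$ exists on this interval, and there
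\[
\Xi'(\mu)=2\pi\im(u_\mu)-2\pi^2j_0<0.
\]
Thus the term with the smallest dominant $\mu$ exceeds all other terms by a factor tending to infinity. Finally, $\log|\Pi((-1)^\nu)|=O(Y)$ by Lemma \ref{lem:size}. This proves the asymptotic formula, and Lemma \ref{lem:trans} gives the transcendence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
By Theorem \ref{thm:growth}, all solutions of $R(x)=1$ lie in $\R\cup\{\infty\}$. The function $R$ has $m\le4$ distinct zeros and poles, and they cut this circle into $m$ arcs. The differential $\frac{dR}R$ has $m-2$ zeros. By Rolle's theorem, $R(x)=1$ has at most $m+(m-2)\le6$ solutions, counted with multiplicity.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:parity}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
We replace $q$ by $q^{\frac1M}$. Then $\cU$ is of overpartition type with $R(x)=\frac{(1+x)^\ell}{(1-x)^k}$. Moreover, $\cS=\Pi(1)E$, where $E$ is of overpartition type with the reciprocal $R$, and $\log|\Pi(1)|=O(Y)$. By Theorem \ref{thm:growth} and Lemma \ref{lem:trans}, it suffices to show that $(1-x)^k=(1+x)^\ell$ has a non-real solution.

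Changing $x\mapsto-x$ if necessary, we may assume that $k\ge\ell$, so $k\ge3$. If $k=\ell$, then we solve $\frac{1-x}{1+x}=e^{\frac{2\pi i}k}$. If $k>\ell$, then the equation has degree $k$. It has no solution with $x\le-1$ or $x=1$. The function $\frac{|1-x|^k}{(1+x)^\ell}$ has non-vanishing derivative on $(-1,1)$ and on $(1,\infty)$. So there are at most two real solutions, counted with multiplicity.
\end{proof}

For the second part we need some terminology. A {\it monomial} is $\pm q^\alpha$ with {\it exponent} $\alpha\in\Q$. It is {\it self-dual} if $\alpha\in\frac12\Z$. A tuple of monomials and zeros is {\it symmetric} if the multiset of its non-zero entries is invariant under inversion modulo $q^\Z$. We use two facts repeatedly.
\begin{enumerate}
\item If $x$ and $y$ are monomials with $\frac xy\in q^\Z$ and $y\notin q^{-\N_0}$, then $\frac{(x)_n}{(y)_n}$ is elementary of index $0$.
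\item If $(x_1,\dots,x_r)$ is symmetric, then $(x_1,\dots,x_r)_\infty$ is a rational function in some $q^{\frac1N}$ times a weakly holomorphic modular form without zeros in $\HH$. This follows from the Jacobi triple product identity, self-dual entries giving eta-quotients.
\end{enumerate}

\begin{lemma}\label{lem:H}
The following series lie in $\cH$.
\begin{enumerate}
\item The series $\sum_{n\ge0}\frac{(a,b)_n}{(c,d)_n}q^n$, where $a,b$ are monomials of positive exponent with $ab=q^e$ for some $e\in\N$, and $(c,d)$ is symmetric, its non-zero entries having exponents in $(0,e)$.
\item The series
\[
\sum_{n\ge0}\frac{(x)_nz^n}{(c)_n}\qquad\text{and}\qquad\sum_{n\ge0}\frac{(-z)^nq^{\frac{n(n-1)}2}}{(c)_n},
\]
where $x$ and $z$ are self-dual, $z$ and $xz$ have positive exponents, and $c\notin q^{-\N_0}$ is self-dual or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:AH}. For (1), we take $(x_1,x_2,\lambda)=(a,b,q^e)$. For (2), we take $\lambda=q^e$ with $e\in\N$ large. The first series is the case $x_1=x$ and $x_2=d=\frac{\lambda q}{xz}$. The second is the case $x_1=d=\frac{\lambda q}z$ and $x_2\to\infty$.

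In each case no denominator vanishes. By the two facts above, the infinite products are modular up to rational factors, and $t_1$ and $t_2$ are elementary. If $m$ of the parameters $c,d$ vanish, then their indices satisfy $\kappa_1\ge1+\frac m2$ and $\kappa_2=-\frac12-\frac m2$. So the double sum is of Hecke type.
\end{proof}

Define
\[
P(a,b;c,d):=\frac{(c,d)_\infty}{(a,b)_\infty},\qquad S(a,b;c,d):=\sum_{n\ge0}P\left(aq^n,bq^n;cq^n,dq^n\right)q^n.
\]
Both are invariant under $a\leftrightarrow b$ and under $c\leftrightarrow d$. We need the following contiguous relations.

\begin{lemma}\label{lem:cont}
With $P=P(a,b;c,d)$, we have
\begin{align}
(ab-cd)S(a,b;c,dq)-(c-a)(c-b)S(a,b;cq,dq)&=c(P-1),\label{R1}\\
(ab-cd)S(aq,b;cq,dq)+(a-c)(a-d)S(a,b;cq,dq)&=a(P-1),\label{R2}\\
(d-a)(d-b)S(a,b;c,dq)-(c-a)(c-b)S(a,b;cq,d)&=(c-d)(P-1).\label{R3}
\end{align}
\end{lemma}

\begin{proof}
Let $g(x):=P(ax,bx;cx,dx)$ and $\Delta(x):=a+b-c-d+(cd-ab)x$. Then
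\[
g(x)-g(qx)=x\Delta(x)P(ax,bx;cqx,dqx).
\]
Summing over $x=q^n$ with $n\in\N_0$, the left-hand side telescopes to $P-1$. The three relations now follow from
\begin{align*}
c\Delta(x)&=(ab-cd)(1-cx)-(c-a)(c-b),\\
a\Delta(x)&=(ab-cd)(1-ax)+(a-c)(a-d),\\
(c-d)\Delta(x)&=(d-a)(d-b)(1-cx)-(c-a)(c-b)(1-dx).\qedhere
\end{align*}
\end{proof}

The identities obtained below by iterating these relations are close relatives of Ramanujan's identities in \cite[Lemmas 2.1 and 2.2]{BBD}.

\begin{proposition}\label{prop:S}
Let $\omega\in\{\pm1\}$, $a,b\in\{0\}\cup\omega q^{\Q^+}$, and $c,d\in\{0\}\cup(-\omega)q^{\Q^+}$. If $(a,b)$ and $(c,d)$ are symmetric, then $S(a,b;c,d)\in\cH$.
\end{proposition}

\begin{proof}
The right-hand sides in Lemma \ref{lem:cont} lie in $\cH$. Because of the signs, a non-zero entry of one pair never equals an entry of the other, even after multiplication by a power of $q$. So \eqref{R1} and \eqref{R2} have the following consequences.
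\begin{enumerate}[label=(\roman*)]
\item The claim passes from $c$ to $cq$ and from $aq$ to $a$, and likewise for $d$ and $b$.
\item If exactly one of $ab$ and $cd$ vanishes, then the claim only depends on the parameters modulo $q^\Z$.
\item If $ab=cd=0$, then the claim holds. (If all four parameters vanish, then $S=\frac1{1-q}$.)
\end{enumerate}

\medskip
\noindent{\it Case 1: $ab\in q^\Z$.}
By (i), we may assume that $a$ and $b$ have large exponents. Since $S=P\sum_{n\ge0}\frac{(a,b)_n}{(c,d)_n}q^n$, the claim follows from Lemma \ref{lem:H} (1).

\medskip
\noindent{\it Case 2: $cd\in q^\Z$.}
We write the last parameter as $dq$. Iterating \eqref{R3} with $(c,d)\mapsto(cq,dq^{-1})$ gives
\begin{equation}\label{single}
S(a,b;c,dq)=\sum_{n\ge0}\frac{\left(cq^n-dq^{-n}\right)\left(P\left(a,b;cq^n,dq^{-n}\right)-1\right)}{\left(dq^{-n}-a\right)\left(dq^{-n}-b\right)}\pi_n(a)\pi_n(b),
\end{equation}
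where
\[
\pi_n(x):=\prod_{j=0}^{n-1}\frac{cq^j-x}{dq^{-j}-x}=\begin{cases}\left(-\frac xd\right)^nq^{\frac{n(n-1)}2}\dfrac{\left(\frac cx\right)_n}{\left(\frac xd\right)_n}&\text{if }x\ne0,\\[8pt]\left(\frac cd\right)^nq^{n(n-1)}&\text{if }x=0.\end{cases}
\]
Indeed, the remainder after $n$ steps is $\pi_n(a)\pi_n(b)S(a,b;cq^n,dq^{1-n})$, whose modulus is at most $|q|^{n^2-\frac{n^2}2+O(n)}$. Since $(a,b)$ is symmetric and $cd\in q^\Z$, the sequence $\pi_n(a)\pi_n(b)$ is elementary of index at least $1$. Moreover,
\[
P\left(a,b;cq^n,dq^{-n}\right)=P(a,b;c,d)(-d)^nq^{-\frac{n(n+1)}2}\frac{\left(\frac qd\right)_n}{(c)_n}
\]
is $P(a,b;c,d)$ times an elementary sequence of index $-\frac12$. So \eqref{single} lies in $\cH$.

\medskip
We now assume that none of (iii), Case 1, and Case 2 applies, and set $p:=q^{\frac12}$. Then all non-zero parameters are self-dual. If both entries of a pair are non-zero, then their quotient lies in $pq^\Z$. Three cases remain.

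\medskip
\noindent{\it Case 3: $ab\ne0$, and either $cd\ne0$ or $c=d=0$.}
By (i), we may assume that $c\in\{0,-\omega p\}$, $d=cp$, and $b=ap$. Then
\[
S=P\sum_{n\ge0}\frac{(a;p)_{2n}}{(c;p)_{2n}}p^{2n}=\frac P2\sum_\pm\sum_{n\ge0}\frac{(a;p)_n}{(c;p)_n}(\pm p)^n.
\]
The claim follows from Lemma \ref{lem:H} (2) with $q\mapsto p$.

\medskip
\noindent{\it Case 4: $ab\ne0$, $c\ne0$, and $d=0$.}
By (ii), we may assume that $a=-cp$ and $b=-cq$. Relation \eqref{R2} becomes
\[
(c-a)S(a,b;cq,0)=1-P(a,b;c,0)+bS(aq,b;cq,0).
\]
We iterate this with $a\mapsto aq$. Since $|b|<|c|$, we obtain
\[
cS(a,b;cq,0)=\sum_{n\ge0}\frac{(-q)^n}{(-p)_{n+1}}-P(a,b;c,0)\sum_{n\ge0}\frac{(a)_n(-q)^n}{(-p)_{n+1}}.
\]
The first sum lies in $\cH$ by Lemma \ref{lem:false} with $q\mapsto p$, and the second by Lemma \ref{lem:H} (2).

\medskip
\noindent{\it Case 5: $b=0$ and $cd\ne0$.}
By (ii), we may assume that $d$ has large exponent. Relation \eqref{R1} becomes
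\[
(c-a)S(a,0;cq,dq)=1-P(a,0;c,d)-dS(a,0;c,dq).
\]
We iterate this with $c\mapsto cq^{-1}$. Since $S(a,0;cq^{1-n},dq)\ll|c|^n|q|^{-\frac{n(n-1)}2}$, the remainder after $n$ steps is $O(|d|^n)$. Hence
\[
cS(a,0;cq,dq)=\sum_{n\ge0}\frac{\left(-\frac dc\right)^nq^{\frac{n(n+1)}2}}{\left(\frac ac\right)_{n+1}}-P(a,0;c,d)\sum_{n\ge0}\frac{\left(\frac qc\right)_nd^n}{\left(\frac ac\right)_{n+1}}.
\]
Both sums lie in $\cH$ by Lemma \ref{lem:H} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $(a,b)$ consist of the monomials $q^{\frac{r_m}M}$ and $(c,d)$ of the monomials $-q^{\frac{s_m}M}$, both filled up with zeros. These pairs are symmetric, and
\[
\cS\left(q^{\frac1M}\right)=S(a,b;c,d),\qquad\cU\left(q^{\frac1M}\right)=P(a,b;c,d)S(c,d;a,b).
\]
We apply Proposition \ref{prop:S} with $\omega=1$ and $\omega=-1$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:parity}]
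Let $c\in\{1,\dots,M\}$ represent the class. The first generating function is $q^c\cS(q)$ with $\bm r=(c,\dots,c+M-1)$ and $\ell=0$. The second is $q^c\cS(q)$ with $k=0$ and $\bm s=(c+1,\dots,c+M)$. A complete system of residues is symmetric, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

We close with some questions which are not settled here.
\begin{enumerate}
\item Are $\cS$ and $\cU$ transcendental over $\cK$ whenever the restrictions are not symmetric? For $k,\ell\le2$ the Nahm equation at $q=1$ has only real solutions, so one would have to work at other roots of unity.
\item Is there a version of Theorem \ref{thm:growth} for $AB>0$, or for non-integral $C$? This would cover the mock theta functions of orders seven and ten. In the first case \eqref{concave} fails, and in the second the set $\Lambda$ depends on $j$.
\item Determine the simplest form of each decomposition in Theorem \ref{thm:main} (2). In particular, which real quadratic fields occur through mock Maass theta functions?
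\item Can the coefficients of a series in Theorem \ref{thm:main} (1) satisfy Ramanujan-type congruences modulo infinitely many primes?
\end{enumerate}

\end{document}
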